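\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GOE}{GOE}

\title{A Short Proof of the Sum-of-Squares Lower Bounds for\\
Sherrington--Kirkpatrick and Planted Affine Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
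\maketitle

\begin{abstract}
Ghosh, Jeronimo, Jones, Potechin and Rajendran proved that Sum-of-Squares
(SoS) of degree $n^{\delta}$ cannot improve on the spectral bound for the
Sherrington--Kirkpatrick Hamiltonian. They derived this from a lower bound for
the Planted Affine Planes problem: given $m\le n^{3/2-\eps}$ Gaussian or
Boolean random vectors $d_u\in\R^n$, SoS of degree $n^{\Omega(\eps)}$ cannot
rule out a $v\in\{\pm1/\sqrt n\}^n$ with $\ip{v}{d_u}^2=1$ for all $u$.

We give a short, self-contained proof of these theorems at full strength.
Modulo the constraints, every polynomial is affine along each $d_u$, and such
polynomials are fixed by the operators $(1+y\partial_u)e^{-y\partial_u}$, where
$\partial_u$ differentiates along $d_u$. Inserting these operators into the
pseudocalibrated moment matrix cancels all of its large terms at once, and one
trace computation shows that what remains is close to the identity. A
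commutator estimate then makes the constraints hold exactly.
\end{abstract}

\section{Introduction}

The Sum-of-Squares (SoS) hierarchy assigns to a system of polynomial
constraints a sequence of semidefinite relaxations, indexed by a degree. It
contains many of the best known certification algorithms, so its failure on
random instances is a standard form of evidence for average-case hardness.
Proofs of such failure tend to be long. Pseudocalibration~\cite{BHKKMP} often
supplies a candidate solution, but showing that the candidate is positive
semidefinite (PSD) takes a great deal of combinatorics. We show that for one
central example, most of this combinatorics can be avoided.

The example is the Sherrington--Kirkpatrick (SK) problem of maximizing
$b^\top Wb$ over $b\in\{\pm1\}^n$, for $W\sim\GOE(n)$. Here $\GOE(n)$ is the
law of $(Z+Z^\top)/\sqrt2$ for an $n\times n$ matrix $Z$ of independent
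standard Gaussians. The maximum is about $1.526\,n^{3/2}$~\cite{Tal}, while the
top eigenvalue of $W$ certifies only $(2+o(1))n^{3/2}$.

\medskip\noindent\textbf{Our Results.}
We reprove the three main theorems of Ghosh, Jeronimo, Jones, Potechin and
Rajendran~\cite{GJJPR}. The first says that SoS of polynomial degree does no
better than the eigenvalue bound.

\begin{theorem}[Main I]\label{thm:sk}
For some constant $\delta>0$, w.h.p.\ over $W\sim\GOE(n)$ the SK problem has a
degree-$n^\delta$ SoS solution of value at least $(2-o(1))n^{3/2}$.
\end{theorem}

All of the work goes into the second theorem. It concerns the Planted Affine
Planes (PAP) system
\[
v_i^2=\tfrac1n\quad(i\in[n]),\qquad\qquad \ip{v}{d_u}^2=1\quad(u\in[m]),
\]
where the entries of $d_1,\dots,d_m\in\R^n$ are independent standard Gaussians
(the \emph{Gaussian setting}) or independent uniform signs (the \emph{Boolean
setting}).

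\begin{theorem}[Main II]\label{thm:pap}
There is a constant $c>0$ such that, in either setting, if $\eps>0$,
$\delta\le c\eps$ and $m\le n^{3/2-\eps}$, then w.h.p.\ the PAP system has a
degree-$n^\delta$ SoS solution.
\end{theorem}

The third theorem links the other two. The Planted Boolean Vector problem is to
maximize $\frac1n b^\top\Pi_Vb$ over $b\in\{\pm1\}^n$, where $\Pi_V$ projects
onto a uniformly random $p$-dimensional subspace $V\subseteq\R^n$.

\begin{theorem}[Main III]\label{thm:pbv}
There is a constant $c>0$ such that if $\eps>0$, $\delta\le c\eps$ and
$p\ge n^{2/3+\eps}$, then w.h.p.\ the Planted Boolean Vector problem has a
degree-$n^\delta$ SoS solution of value $1$.
\end{theorem}

\noindent\textbf{Our Approach.}
We use the same pseudocalibrated candidate as~\cite{GJJPR}. Its moment matrix
is the identity plus a sum of terms indexed by graphs, and certain terms,
called \emph{spiders}, are large. In~\cite{GJJPR} each spider is traded for
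smaller graphs using the null space of the moment matrix. This creates new
spiders, so the process is recursive, and one has to control the coefficients
and norms of everything it generates.

We replace the recursion by one algebraic identity. It produces an explicit
matrix $B$ that has no spiders and that agrees with the moment matrix on enough
polynomials to decide positivity. A direct trace computation gives
$\norm{B-I}=o(1)$. We need no graph matrices, vertex separators or intersection
terms, and we treat the two settings together. Apart from elementary tail
bounds, the only results we quote are three textbook facts about random
matrices (Facts~\ref{fact:goe}, \ref{fact:norm} and~\ref{fact:chernoff}).

\medskip\noindent\textbf{Related Work and Attribution.}
The SK lower bound was proved at degree $2$ by Montanari and Sen~\cite{MS}, and
at degree $4$ by Mohanty, Raghavendra and Xu~\cite{MRX} and by Kunisky and
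Bandeira~\cite{KB}. Kunisky~\cite{Kun} reached degree $6$ with a different
construction. Later, Hsieh and Kothari~\cite{HK} gave a degree-$4$ lower bound
for random quadratic systems. Diakonikolas, Karmalkar, Pang and
Potechin~\cite{DKPP} gave lower bounds of degree nearly $\sqrt{\log n}$ for
non-Gaussian component analysis, under a nondegeneracy condition that excludes
the two-point law relevant here. We know of no proof of the theorems above that
differs substantially from the one in~\cite{GJJPR}.

From~\cite{GJJPR} we take the candidate, its description by graphs on circles
and squares, the recognition that spiders are the obstacle and are explained by
the constraints, the idea of charging vertices to edges, and the final
projection onto the constraints. Multiharmonic polynomials were brought to this
problem by Kunisky~\cite{Kun}, and the underlying decomposition goes back to
Fischer~\cite{Fis}. Our trace computation is of the kind used for graph
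matrices in~\cite{AMP}. Lemma~\ref{lem:division} adapts the commutator method
of H\"ormander and Skoda~\cite{Hor,Sko} to polynomials. The reduction from SK
is due to~\cite{MRX}, and the one from Planted Boolean Vector to~\cite{GJJPR}.
To our knowledge, the cancellation of Section~\ref{sec:cancel} and this use of
the commutator method are new.

\section{Technical Preliminaries}

Throughout, $\eps$ is fixed, $n$ is large, and w.h.p.\ means with probability
$1-o(1)$.

\subsection{Problem statement and parameters}

Substitute $x=\sqrt n\,v$ in the PAP system. Put $a_u=d_u/\sqrt n$ for $u\le m$,
and let $a_{m+1},\dots,a_{m+n}$ be the standard basis of $\R^n$. All the
constraints now have the same form $g_u=0$, where
\[
\ell_u(x)=\ip{a_u}{x},\qquad g_u=\ell_u^2-1\qquad(u\in[m+n]).
\]
Adding constraints only makes Theorem~\ref{thm:pap} harder, and it is trivial
for $\eps>3/2$. So, at the cost of a factor $3$ in $c$, we assume that
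$\eps\le1/2$ and $m=\lfloor n^{3/2-\eps}\rfloor\ge n$. We set
\[
T=\text{the largest even integer at most }n^{\eps/200},\qquad
D=\lfloor\sqrt T\rfloor .
\]
Note that $n^{D}=e^{o(T)}$. We will construct a solution of degree
$2D\ge n^{\eps/400}$.

\subsection{Sum-of-Squares solutions}

Let $\R[x]_{\le k}$ be the space of polynomials of degree at most $k$, and let
\[
\cI_k=\Big\{\sum_{u\in[m+n]}g_uf_u:\ f_u\in\R[x]_{\le k-2}\Big\}.
\]

\begin{definition}
A degree-$2D$ SoS solution, or \emph{pseudoexpectation}, is a linear map
$\pE:\R[x]_{\le2D}\to\R$ that vanishes on $\cI_{2D}$ and satisfies $\pE[1]=1$
and $\pE[f^2]\ge0$ for all $f\in\R[x]_{\le D}$.
\end{definition}

For the two optimization problems the definition is the same, with constraints
$b_i^2-1$, and the \emph{value} is the pseudoexpectation of the objective.

\subsection{Multiharmonic polynomials}

Give $\R[x]$ the Fischer inner product, in which distinct monomials are
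orthogonal and $\norm{\prod_i x_i^{k_i}}^2=\prod_ik_i!$. The adjoint of
multiplication by $\ell_u$ is then
$\partial_u=\sum_ia_{ui}\,\partial/\partial x_i$.

\begin{definition}
A polynomial $h$ is \emph{multiharmonic} if $\partial_u^2h=0$ for all
$u\in[m+n]$.
\end{definition}

The conditions with $u>m$ say that $h$ is multilinear. Thus $h=\sum_Sh_Sx^S$,
where $x^S=\prod_{i\in S}x_i$, and $\norm h^2=\sum_S h_S^2$.

\begin{lemma}\label{lem:fischer}
Every $f\in\R[x]_{\le k}$ is the sum of a multiharmonic $h\in\R[x]_{\le k}$ and
an element of $\cI_k$.
\end{lemma}
\begin{proof}
This is clear for $k\le1$. For $k\ge2$, the multiharmonic polynomials in
$\R[x]_{\le k}$ form the orthogonal complement of
$\{\sum_u\ell_u^2f_u:\deg f_u\le k-2\}$. Hence
$f=h+\sum_u\ell_u^2f_u=h+\sum_ug_uf_u+\sum_uf_u$, and induction applies to
$\sum_uf_u$.
\end{proof}

\subsection{Graphs}

Define polynomials $\chi_k$ by letting $\sum_k\chi_k(z)y^k$ equal $e^{yz-y^2/2}$
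in the Gaussian setting and $1+yz$ in the Boolean setting. In both settings
$\chi_0=1$, $\chi_1(z)=z$, and $\chi_k(-z)=(-1)^k\chi_k(z)$. Under the law of
$d_{ui}$ the $\chi_k$ are orthogonal, and $\E\chi_k^2\le1$.

A \emph{graph} is an $m\times n$ matrix $\alpha$ of nonnegative integers. We
view it as a bipartite multigraph with $\alpha_{ui}$ edges between the
\emph{circle} $u\in[m]$ and the \emph{square} $i\in[n]$. It has $|\alpha|$
edges, and $\odd(\alpha)$ is its set of squares of odd degree. With formal
variables $y_1,\dots,y_m$, write
\[
\chi_\alpha=\prod_{u,i}\chi_{\alpha_{ui}}(d_{ui}),\qquad
d^\alpha=\prod_{u,i}d_{ui}^{\alpha_{ui}},\qquad
y^\alpha=\prod_{u,i}y_u^{\alpha_{ui}} .
\]
An edge is a \emph{leg} if its square has degree one.

\section{Proof Strategy}

This section is only motivation. The candidate has the form
$L[f]=\E_x[w(x)f(x)]$, where $x$ is uniform on $\{\pm1\}^n$ and $w$ is a signed
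weight. It satisfies the constraints up to a tiny error. If there were no
error, then by Lemma~\ref{lem:fischer} it would be enough to prove $L[h^2]\ge0$
for multiharmonic $h$.

The entry $L[x^Sx^{S'}]$ of the moment matrix is a sum over graphs $\alpha$
with $\odd(\alpha)=S\triangle S'$. The spiders are the graphs in which one
circle has two legs ending in $S$, or two legs ending in $S'$. The smallest
example contributes a multiple of
$\sum_{u\le m}a_{ui}a_{uj}a_{ui'}a_{uj'}$ to the entry $(\{i,j\},\{i',j'\})$,
which gives a matrix that is not small compared with the identity.

To see where legs come from, think of $w$ as a formal mixture of exponential
weights $\exp(\sum_uy_u\ell_u(x))$. Such a weight moves the mean of $x$ by
about $\sum_uy_ua_u$, and a leg at the circle $u$ records the contribution
$y_ua_{ui}$ to this drift. Translating $h$ backwards, that is, applying
$e^{-y_u\partial_u}$, removes these legs. But a multiharmonic $h$ is affine
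along $a_u$, so the translation is undone by $1+y_u\partial_u$, and this
operator restores \emph{at most one} leg at $u$. We therefore replace each copy
of $h$ by
\[
\prod_{u\le m}(1+y_u\partial_u)e^{-y_u\partial_u}\,h .
\]
This changes nothing when $h$ is multiharmonic, yet the matrix of the new
quadratic form has no spiders. Section~\ref{sec:psd} carries this out, and
Section~\ref{sec:exact} removes the error in the constraints.

\section{Pseudocalibration}

We define the candidate directly from a three-term recurrence. For $u\le m$ and
$x\in\{\pm1\}^n$, define $K_{u,j}(x)$ by
\[
\sum_{j\ge0}K_{u,j}(x)\,y^j
=\prod_{i=1}^n\sum_{k\ge0}\chi_k(d_{ui})\Big(\frac{yx_i}{\sqrt n}\Big)^k .
\]
The right side is $e^{y\ell_u-y^2/2}$ in the Gaussian setting and
$\prod_i(1+ya_{ui}x_i)$ in the Boolean setting. The usual recurrences for
Hermite polynomials and for elementary symmetric polynomials of signs give
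\begin{equation}\label{eq:rec}
\ell_uK_{u,j}=(j+1)K_{u,j+1}+s_jK_{u,j-1},
\end{equation}
with $K_{u,-1}=0$, and with $s_j=1$ or $s_j=1-\frac{j-1}n$ respectively. We only
use $1\le j\le T+2$, where $s_j\in[\frac12,1]$.

We choose coefficients so that $\sum_jq_jK_{u,j}$ is formally unchanged by
multiplication by $\ell_u$:
\begin{equation}\label{eq:q}
q_0=q_1=1,\qquad s_{j+1}q_{j+1}=q_j-jq_{j-1}.
\end{equation}
Then $q_2=0$, and by induction $|q_j|\le2^jj!\le(2T)^j$ for $j\le T+2$. Let
$c_j=q_j$ for even $j$ and $c_j=0$ for odd $j$, so that $c_0=1$ and
$c_1=c_2=c_3=0$.

\begin{definition}
The candidate is $L[f]=\E_{x\in\{\pm1\}^n}[w(x)f(x)]$, where
\[
w=\sum_{j_1+\dots+j_m\le T}\ \prod_{u\le m}c_{j_u}K_{u,j_u}.
\]
\end{definition}

This is the truncated pseudocalibration of~\cite{GJJPR}, although we will not
need that fact. Let $\Lambda$ be the linear functional on power series in
$y_1,\dots,y_m$ that sends $\prod_uy_u^{j_u}$ to $\prod_uc_{j_u}$ if
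$\sum_uj_u\le T$, and to $0$ otherwise. Then $w=\Lambda[\Gamma]$, where
\begin{equation}\label{eq:gamma}
\Gamma=\prod_{u\le m}\sum_{j\ge0}K_{u,j}\,y_u^j
=\sum_{\beta}n^{-|\beta|/2}\chi_\beta\,y^\beta\,x^{\odd(\beta)} .
\end{equation}
Put $\lambda_\alpha=n^{-|\alpha|/2}\Lambda[y^\alpha]$. We have
\begin{equation}\label{eq:lambda}
|\lambda_\alpha|\le(2T/\sqrt n)^{|\alpha|},
\end{equation}
and $\lambda_\alpha=0$ unless $|\alpha|\le T$ and every circle of $\alpha$ has
degree $0$ or at least $4$.

\section{Proving PSD-ness}\label{sec:psd}

The heart of the proof is the following statement.

\begin{proposition}\label{prop:main}
W.h.p., $L[h^2]\ge\frac12\norm h^2$ for every multiharmonic
$h\in\R[x]_{\le D}$.
\end{proposition}

\subsection{Cancelling every spider at once}\label{sec:cancel}

Define the operator
\[
\cR=\prod_{u\le m}(1+y_u\partial_u)e^{-y_u\partial_u}
=\prod_{u\le m}\sum_{j\ge0}\tau_j\frac{(y_u\partial_u)^j}{j!},
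\qquad \tau_j=(-1)^j(1-j),
\]
and the symmetric matrix, indexed by sets $S,S'\subseteq[n]$ of size at most
$D$,
\[
B[S,S']=\Lambda\,\E_x\big[\Gamma\cdot\cR x^S\cdot\cR x^{S'}\big].
\]
Since $\tau_0=1$ and $\tau_1=0$, we have $\cR h=h$ for multiharmonic $h$.
Therefore
\begin{equation}\label{eq:agree}
L[h^2]=\sum_{S,S'}h_SB[S,S']h_{S'}
\qquad\text{for every multiharmonic }h\in\R[x]_{\le D}.
\end{equation}

We now expand $B$. Write $\sigma\prec S$ if $\sigma$ is a graph whose edges are
all legs ending in $S$, and let $\tau_\sigma=\prod_u\tau_{\deg_\sigma(u)}$. The
operator $\partial_u^j/j!$ acts on a multilinear monomial by choosing $j$ of its
variables and replacing each chosen $x_i$ by $a_{ui}$. Hence
\[
\cR x^S=\sum_{\sigma\prec S}n^{-|\sigma|/2}\,\tau_\sigma\,d^\sigma y^\sigma\,
x^{S\setminus\odd(\sigma)} .
\]
Multiply two such sums by~\eqref{eq:gamma} and average over $x$. A term
$(\sigma,\sigma',\beta)$ survives exactly when $\alpha=\sigma+\sigma'+\beta$ has
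$\odd(\alpha)=S\triangle S'$. Thus $B=\sum_{k=0}^TB_k$, where $B_0=I$ and
\begin{equation}\label{eq:B}
B_k[S,S']=\sum_{\substack{|\alpha|=k\\ \odd(\alpha)=S\triangle S'}}
\lambda_\alpha F_{\alpha,S,S'},\qquad
F_{\alpha,S,S'}=\sum_{\substack{\sigma+\sigma'+\beta=\alpha\\
\sigma\prec S,\ \sigma'\prec S'}}
\tau_\sigma\tau_{\sigma'}\,d^{\sigma+\sigma'}\chi_\beta .
\end{equation}

\begin{lemma}\label{lem:F}
Let $|\alpha|=k\le T$ and $\odd(\alpha)=S\triangle S'$, and write
$F=F_{\alpha,S,S'}$.
\begin{enumerate}
\item[(a)] If some circle of $\alpha$ has two legs ending in $S$, or two legs
ending in $S'$, then $F=0$.
\item[(b)] Negating $d_{ui}$ multiplies $F$ by $(-1)^{\alpha_{ui}}$. If
$i\notin S\cup S'$, then $F$ is $\chi_{\alpha_{ui}}(d_{ui})$ times a function of
the other entries of $d$.
\item[(c)] $(\E|F|^T)^{1/T}\le(6T)^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose the circle $u$ has two legs ending in $S$; the other case is
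symmetric. Their squares have odd degree, so they are not in $S'$. Each of the
two legs therefore lies in $\sigma$ or in $\beta$, and a leg $(u,i)$ contributes
the factor $d_{ui}$ either way. Fix the placement of all other edges, and say
that $j$ of those at $u$ lie in $\sigma$. The four placements of the two legs
sum to a multiple of
\[
\tau_j+2\tau_{j+1}+\tau_{j+2}=(-1)^j\big((1-j)+2j-(1+j)\big)=0 .
\]

(b) Both claims hold for each term of $F$. For the second, note that $\sigma$
and $\sigma'$ have no edge at $i$.

(c) There are at most $3^k$ terms, and $|\tau_\sigma\tau_{\sigma'}|\le2^k$. By
independence, it is enough to show that $\E|z^a\chi_b(z)|^T\le T^{T(a+b)}$ when
$z$ is an entry of $d$ and $a+b\le T$. This is trivial in the Boolean setting.
In the Gaussian setting, $\chi_b(z)=\E_{z'}(z+\sqrt{-1}\,z')^b/b!$ for an
independent standard Gaussian $z'$. With $s=T(a+b)/2$, Jensen's inequality
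bounds the moment by $\E(z^2+z'^2)^{s}=2^ss!\le(2s)^s\le T^{T(a+b)}$.
\end{proof}

\subsection{What remains is negligible}

Fix $1\le k\le T$. By~\eqref{eq:B}, $\E\tr B_k^T$ is the sum of the terms
\begin{equation}\label{eq:term}
\E\prod_{r=1}^T\lambda_{\alpha_r}F_{\alpha_r,S_{r-1},S_r}
\end{equation}
over all \emph{walks} $(S_0,\alpha_1,S_1,\dots,\alpha_T,S_T)$ with $S_T=S_0$,
$|S_r|\le D$, $|\alpha_r|=k$ and $\odd(\alpha_r)=S_{r-1}\triangle S_r$. We call
$\alpha_r$ the $r$th \emph{step}. A square \emph{enters} at step $r$ if it lies
in $S_r\setminus S_{r-1}$, and \emph{leaves} if it lies in
$S_{r-1}\setminus S_r$. Each leg of $\alpha_r$ is accordingly entering or
leaving.

A walk is \emph{contributing} if~\eqref{eq:term} is nonzero. Such a walk has
four properties.
\begin{enumerate}
\item[(W1)] In each step, every circle has degree $0$ or at least $4$.
\item[(W2)] In each step, every circle has at most one entering leg and at most
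one leaving leg.
\item[(W3)] Every circle and square are joined by an even number of edges in
total.
\item[(W4)] If a square lies in none of the sets $S_r$, then no circle is joined
to it in exactly one step.
\end{enumerate}
Indeed, (W1) holds because $\lambda_{\alpha_r}\ne0$, and (W2) is
Lemma~\ref{lem:F}(a). Properties (W3) and (W4) follow from
Lemma~\ref{lem:F}(b), since $d_{ui}$ is symmetric and $\E\chi_j(d_{ui})=0$ for
$j\ge1$. We say that a vertex is \emph{used} if it has an edge.

\begin{lemma}\label{lem:charging}
If a contributing walk uses $R$ circles, and $C$ squares outside $S_0$, then
$m^Rn^C\le n^{(1/2-\eps/8)kT}$.
\end{lemma}
\begin{proof}
Call a circle \emph{lonely} if it is used in exactly one step, and call its
edges lonely too. Call an entering leg \emph{linked} if its circle is used in a
later step, and a leaving leg linked if its circle is used in an earlier step.
Along each edge, the circle pays the square
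\[
\tfrac18\ \text{ for a lonely edge},\qquad
\tfrac12\ \text{ for a linked leg},\qquad
\tfrac14\ \text{ for any other edge}.
\]

\emph{Every used square $i\notin S_0$ receives at least $1$.}
Suppose first that $i$ lies in no $S_r$. Then its degree is even in each step.
By (W4) it is used in at least two steps and has no lonely edges, so it receives
at least $4\cdot\frac14$.

Otherwise, since $i\notin S_0=S_T$, it enters at some step and leaves at a later
one. By (W3), $i$ has an even number of lonely edges in each step, and an even
number of non-lonely edges in total. Its degree is odd in the two steps just
named, so each of them contains a non-lonely edge at $i$. If $i$ has at least
four non-lonely edges, we are done. If not, it has exactly these two, and by
(W3) they come from the same circle. In each of the two steps, either the
non-lonely edge is the only edge at $i$, in which case it is a linked leg, or
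$i$ also has at least two lonely edges. So in each of the two steps $i$ receives
at least $\frac12=\frac14+2\cdot\frac18$.

\emph{A used circle of total degree $e$ pays an amount $P$ with
$P+\frac32-\eps\le(\frac12-\frac\eps8)e$.}
For a lonely circle $P=e/8$, and $e\ge4$ by (W1), so
\[
P+\tfrac32-\eps\le\tfrac e8+(\tfrac32-\eps)\tfrac e4=(\tfrac12-\tfrac\eps4)e .
\]
A circle used in $t\ge2$ steps has $e\ge4t\ge8$ by (W1), and has at most
$2(t-1)$ linked legs by (W2). So
$P\le\frac e4+\frac{t-1}2\le\frac{3e}8-\frac12$, and
\[
P+\tfrac32-\eps\le\tfrac{3e}8+(1-\eps)\tfrac e8=(\tfrac12-\tfrac\eps8)e .
\]

Summing over the used circles gives
$C+(\frac32-\eps)R\le(\frac12-\frac\eps8)kT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We count the contributing walks. There are at most $(n+1)^D(kT+1)^2\le2^{kT}$
choices for $S_0$, $R$ and $C$. There are then at most $m^Rn^C$ choices for the
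used circles and the used squares outside $S_0$, and at most $R(C+D)\le T^4$
choices for each of the $kT$ edges. These data determine $S_1,\dots,S_T$. By
Lemma~\ref{lem:charging}, the number of contributing walks is at most
$(2T^4n^{1/2-\eps/8})^{kT}$.

By~\eqref{eq:lambda}, Lemma~\ref{lem:F}(c) and H\"older's inequality, each
term~\eqref{eq:term} has absolute value at most $(12T^2/\sqrt n)^{kT}$. Since
$B_k$ is symmetric and $T$ is even,
\[
\E\norm{B_k}\le(\E\tr B_k^T)^{1/T}\le(24T^6n^{-\eps/8})^k\le n^{-\eps k/12}.
\]
Summing over $k\ge1$ gives $\E\norm{B-I}=o(1)$. So $B\succeq\frac12I$ w.h.p.,
and \eqref{eq:agree} completes the proof.
\end{proof}

\subsection{Finishing the proof}

We need one more statement, which is proved in Section~\ref{sec:exact}.

\begin{proposition}\label{prop:ideal}
W.h.p., $|L[f]|\le4n^{-T/20}\norm f$ for every $f\in\cI_{2D}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pap}]
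Let $\Pi$ be the orthogonal projection of $\R[x]_{\le2D}$ onto $\cI_{2D}$, and
put $L'[f]=L[f-\Pi f]$. Then $L'$ vanishes on $\cI_{2D}$.

Let $h\in\R[x]_{\le D}$ be multiharmonic. Since $\norm{x^Sx^{S'}}\le2^D$ for
$|S|,|S'|\le D$, we have
$\norm{h^2}\le2^D(\sum_S|h_S|)^2\le(2n+2)^D\norm h^2$.
Propositions~\ref{prop:main} and~\ref{prop:ideal} now give
\[
L'[h^2]\ge\big(\tfrac12-4n^{-T/20}(2n+2)^D\big)\norm h^2\ge\tfrac14\norm h^2 .
\]
In particular $L'[1]>0$. For any $f\in\R[x]_{\le D}$,
Lemma~\ref{lem:fischer} provides such an $h$ with $f-h\in\cI_D$. Then
$f^2-h^2=(f+h)(f-h)\in\cI_{2D}$, so $L'[f^2]=L'[h^2]\ge0$. Hence $L'/L'[1]$ is a
degree-$2D$ pseudoexpectation.
\end{proof}

\section{Sherrington--Kirkpatrick Lower Bounds}

For completeness we include the two reductions from~\cite{GJJPR,MRX}.

\begin{proof}[Proof of Theorem~\ref{thm:pbv}]
Since $p\le n$, we have $\eps\le1/3$, and so $n\le p^{3/2-\eps}$. Generate $V$
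as the column span of an $n\times p$ matrix $Z$ of independent standard
Gaussians. Apply Theorem~\ref{thm:pap} in dimension $p$ to the $n$ rows of $Z$.
W.h.p.\ it gives a pseudoexpectation $\pE$ on $v\in\R^p$, of degree
$p^{c\eps}\ge n^{2c\eps/3}$, satisfying the constraints $(Zv)_u^2=1$. The map
$f\mapsto\pE[f(Zv)]$ is then a pseudoexpectation of the same degree on Boolean
variables $b_1,\dots,b_n$. Since $\Pi_VZ=Z$, its value is
$\frac1n\pE[\sum_u(Zv)_u^2]=1$.
\end{proof}

The next fact combines orthogonal invariance with the semicircle law;
see~\cite[Chapter~2]{AGZ}.

\begin{fact}\label{fact:goe}
Let $W\sim\GOE(n)$ have eigenvalues $\theta_1\ge\dots\ge\theta_n$, and let
$1\le p=o(n)$. The top $p$ eigenvectors span a uniformly random $p$-dimensional
subspace, and w.h.p.\ $\theta_p\ge(2-o(1))\sqrt n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
Let $V$ be the span of the top $p=\lceil n^{3/4}\rceil$ eigenvectors of $W$. By
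Theorem~\ref{thm:pbv} with $\eps=1/12$, w.h.p.\ there is a pseudoexpectation of
degree $n^{\Omega(1)}$ with $\pE[b^\top\Pi_Vb]=n=\pE[b^\top b]$. Since
$W\succeq\theta_p\Pi_V+\theta_n(I-\Pi_V)$, we get
$\pE[b^\top Wb]\ge\theta_pn\ge(2-o(1))n^{3/2}$.
\end{proof}

\section{Satisfying the Constraints Exactly}\label{sec:exact}

It remains to prove Proposition~\ref{prop:ideal}. By construction, $L$ vanishes
on all multiples of $g_u$ for $u>m$. The proposition is therefore immediate from
the two lemmas of this section. The first says that $L$ nearly vanishes on
multiples of the other constraints. The second says that elements of $\cI_{2D}$
can be written with small multipliers.

\subsection{Truncation error}

\begin{lemma}\label{lem:truncation}
W.h.p., all $f_1,\dots,f_m\in\R[x]_{\le2D}$ satisfy
\[
\Big|L\Big[\sum_{u\le m}g_uf_u\Big]\Big|
\le n^{-T/20}\Big(\sum_{u\le m}\norm{f_u}^2\Big)^{1/2}.
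\]
\end{lemma}
\begin{proof}
Fix $u\le m$ and write $K_j=K_{u,j}$. By~\eqref{eq:rec} and~\eqref{eq:q}, for
$J\le T$,
\[
\ell_u\sum_{\substack{j\le J\\ j\equiv J\ (2)}}q_jK_j
=\sum_{\substack{j<J\\ j\not\equiv J\ (2)}}q_jK_j+(J+1)q_JK_{J+1}.
\]
Multiplying by $\ell_u$ once more gives, for even $J\le T$,
\[
g_u\sum_{j\le J}c_jK_j=(J+1)(J+2)c_JK_{J+2}-s_{J+1}s_{J+2}c_{J+2}K_J .
\]
Both coefficients on the right are at most $(2T)^{J+2}$ in absolute value. Apply
this to the sum defining $w$, with the indices $j_v$ for $v\ne u$ held fixed and
$J=T-\sum_{v\ne u}j_v$. On the cube we obtain
\[
g_uw=\sum_{|\alpha|\in\{T,T+2\}}\lambda'_\alpha\,\chi_\alpha\,x^{\odd(\alpha)},
\qquad|\lambda'_\alpha|\le(2T)^{T+2}n^{-|\alpha|/2},
\]
where each graph in the sum uses at most $T/4$ circles other than $u$.

A monomial $f$ of degree at most $2D$ agrees on the cube with some $x^S$,
$|S|\le2D$, and then $L[g_uf]=\sum_{\odd(\alpha)=S}\lambda'_\alpha\chi_\alpha$.
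A graph with $k$ edges in this sum uses at most $k/2$ squares outside $S$. Once
the vertices are chosen, each edge has at most $T^2$ positions, so there are at
most $m^{T/4}n^{k/2}T^{2k}$ such graphs. The $\chi_\alpha$ are orthogonal with
second moments at most $1$. Using $m\le n^{3/2}$ and $T\le n^{1/400}$,
\[
\E\big[L[g_uf]^2\big]\le2(2T^2)^{2T+4}\,m^{T/4}n^{-T/2}
\le T^{5T}n^{-T/8}\le n^{-T/9}.
\]
There are $e^{o(T)}$ pairs $(u,f)$. By Markov's inequality, w.h.p.\ the sum of
$L[g_uf]^2$ over all of them is at most $n^{-T/10}$. The lemma follows by
Cauchy--Schwarz, since every monomial has norm at least $1$.
\end{proof}

\subsection{Dividing by the constraints}

Let $A$ be the matrix with rows $a_1,\dots,a_m$. Put $G_{uv}=\ip{a_u}{a_v}$ for
$u,v\in[m+n]$, and $\mu=(\log n)/\sqrt n$. We use three routine properties of
the input, which hold w.h.p.\ and are checked in Appendix~\ref{app:input}.
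\begin{enumerate}
\item[(P1)] $|G_{uv}|\le\mu$ for $u\ne v$. In particular $|a_{ui}|\le\mu$ for
$u\le m$.
\item[(P2)] $\norm A=O(\sqrt{m/n})$.
\item[(P3)] $\sum_{i\ne j}\big(\sum_{u\le m}z_ua_{ui}a_{uj}\big)^2
\ge\frac1{16}\sum_uz_u^2$ for all $z\in\R^m$.
\end{enumerate}

\begin{lemma}\label{lem:division}
Assume \textup{(P1)--(P3)}. Every $f\in\cI_{2D}$ can be written as
$\sum_{u\in[m+n]}g_uf_u$ with $\deg f_u\le2D-2$ and
$\sum_{u\le m}\norm{f_u}^2\le16\norm f^2$.
\end{lemma}
\begin{proof}
Among the representations of $f$ with $\deg f_u\le2D-2$, take the one minimizing
$\sum_{u\in[m+n]}\norm{f_u}^2$. The adjoint of multiplication by $g_u$ is
$g_u^*=\partial_u^2-1$, and the Leibniz rule gives the operator identity
$g_u^*g_v=g_vg_u^*+4G_{uv}\ell_v\partial_u+2G_{uv}^2$. Hence
\[
\norm f^2=
\underbrace{\sum_{u,v}\ip{g_v^*f_u}{g_u^*f_v}}_{\Sigma_1}
+4\underbrace{\sum_{u,v}G_{uv}\ip{\partial_vf_u}{\partial_uf_v}}_{\Sigma_2}
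+2\underbrace{\sum_{u,v}G_{uv}^2\ip{f_u}{f_v}}_{\Sigma_3}.
\]

\emph{$\Sigma_1$ is nonnegative.}
For $u\ne v$ and $\deg\phi\le2D-4$, replacing $(f_u,f_v)$ by
$(f_u+g_v\phi,\,f_v-g_u\phi)$ gives another representation. Minimality forces
$\ip{g_v^*f_u-g_u^*f_v}{\phi}=0$. So $g_v^*f_u$ and $g_u^*f_v$ agree in degrees
up to $2D-4$, and those degrees contribute nonnegatively to $\Sigma_1$. In
higher degrees $g_v^*f_u$ equals $-\bar f_u$, where $\bar f_u$ is the part of
$f_u$ of degree above $2D-4$. Those degrees contribute
$\norm{\sum_u\bar f_u}^2\ge0$.

\emph{$\Sigma_3$ controls the multipliers.}
Put $X_{ij}=\sum_{u\in[m+n]}a_{ui}a_{uj}f_u$, so that
$\Sigma_3=\sum_{i,j}\norm{X_{ij}}^2$. Define $X,P_1,P_2\ge0$ by
\[
X^2=\Sigma_3,\qquad P_1^2=\sum_{u\le m}\norm{f_u}^2,\qquad
P_2^2=\sum_{u>m}\norm{f_u}^2 .
\]
For $i\ne j$, only $u\le m$ contribute to $X_{ij}$. Applying (P3) to each
coefficient gives $P_1\le4X$. Next, $f_{m+i}=X_{ii}-\sum_{u\le m}a_{ui}^2f_u$,
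so (P1) and Cauchy--Schwarz give
\[
P_2\le X+\sqrt{mn}\,\mu^2P_1=O\big(\sqrt{m/n}\,\log^2n\big)X .
\]

\emph{$\Sigma_2\ge-o(X^2)$.}
For $\deg\phi\le2D$, Euler's identity gives
\[
\sum_{v>m}\norm{\partial_v\phi}^2
=\Big\langle\phi,\sum_ix_i\frac{\partial\phi}{\partial x_i}\Big\rangle
\le2D\norm\phi^2,\qquad\text{and hence}\qquad
\sum_{v\le m}\norm{\partial_v\phi}^2\le2D\norm A^2\norm\phi^2 .
\]
The terms of $\Sigma_2$ with $u=v$ are nonnegative, and those with distinct
$u,v>m$ vanish. By (P1), (P2) and Cauchy--Schwarz, the remaining terms have
total absolute value at most
\[
2D\mu\big(\norm A^2P_1^2+2\norm AP_1P_2\big)
=O\Big(\frac{Dm\log^3n}{n^{3/2}}\Big)X^2=o(X^2).
\]

Altogether $\norm f^2\ge(2-o(1))X^2\ge X^2\ge P_1^2/16$.
\end{proof}

\section{Open Problems}

It is conjectured in~\cite{GJJPR} that Theorem~\ref{thm:pap} holds for all
$m\le n^{2-\eps}$. Our proof does not reach this range. It uses the exponent
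$3/2$ in Lemma~\ref{lem:charging} and again in the bound on $\Sigma_2$. It would
also be interesting to know whether a shift like $\cR$ can replace the recursive
factorizations in other pseudocalibration arguments, such as~\cite{BHKKMP,DKPP}.

\appendix
\section{Properties of the Random Input}\label{app:input}

\begin{fact}[{\cite[Theorem 4.4.5]{Ver}}]\label{fact:norm}
An $m\times n$ matrix of independent standard Gaussians, or of independent
uniform signs, has operator norm $O(\sqrt m+\sqrt n)$ with probability at least
$1-2e^{-n}$.
\end{fact}

\begin{fact}[Matrix Chernoff bound {\cite[Theorem 1.1, Remark 5.3]{Tro}}]
\label{fact:chernoff}
Let $Y_i$ be finitely many independent PSD $m\times m$ matrices with
$\norm{Y_i}\le\rho$ and $\sum_i\E Y_i\succeq\theta I$. Then
$\sum_iY_i\succeq\frac\theta2I$ with probability at least
$1-me^{-\theta/(8\rho)}$.
\end{fact}

Property (P1) follows from Bernstein's inequality and a union bound, and (P2) is
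Fact~\ref{fact:norm}.

For (P3), split $[n]$ into halves $J$ and $J'$. Let
$H_{uv}=\sum_{j\in J'}a_{uj}a_{vj}$ for $u,v\le m$. For $i\in J$, let
$Y_i=\Delta_iH\Delta_i$, where $\Delta_i$ is the diagonal matrix with entries
$a_{1i},\dots,a_{mi}$. Keeping only the terms with $i\in J$ and $j\in J'$ shows
that the left side of (P3) is at least $z^\top(\sum_iY_i)z$.

Condition on everything except the signs of the $a_{ui}$ with $i\in J$. W.h.p.\
the conditioned data satisfy $|a_{ui}|\le\mu$ and $\norm H=O(m/n)$, and each half
of each $a_u$ has squared length at least $0.4$. The $Y_i$ are then independent
and PSD, with $\norm{Y_i}\le\mu^2\norm H=O(n^{-1/2})$. The matrix $\sum_i\E Y_i$
is diagonal, with entries $H_{uu}\sum_{i\in J}a_{ui}^2\ge0.16$. By
Fact~\ref{fact:chernoff}, w.h.p.\ $\sum_iY_i\succeq0.08\,I$, which proves (P3).

\end{document}
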